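\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^3}
\newcommand{\RP}{\mathbb{R}\mathrm{P}^3}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\title{\bf Chaotic Strings and Integrable Geodesics\\ with Localised Unquenched Flavor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study classical strings in the type IIA duals of ABJM theory with unquenched flavor. In the exact $\mathcal N=3$ background with localised D6-branes we prove that string motion is chaotic for every number of flavors $N_f>0$ and every Chern-Simons level $k$. A consistent truncation to two degrees of freedom has Smale horseshoes, which stay away from the D6-branes, and has no second analytic integral. We prove the same for all the smeared $\mathcal N=1$ backgrounds, and we resolve a puzzle left open by Giataganas and Zoubos. The chaos in the localised background is a property of extended strings: point-like motion is Liouville integrable for all $N_f$ and $k$, owing to a Killing tensor of rank three.
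\end{abstract}

\tableofcontents

\section{Introduction}

Classical strings on $\AdS_4\times\CP$, the dual of ABJM theory \cite{ABJM}, are integrable \cite{AF,Stefanski}. Quenched fundamental flavors lead to integrable open spin chains \cite{Bai}. It is natural to ask what remains of this structure when the flavor D6-branes backreact. The usual way to exclude integrability on the gravity side is to find a consistent truncation of the string equations to a Hamiltonian system that is not Liouville integrable \cite{BPZ,ST}. We use the word non-integrable in this sense.

Giataganas and Zoubos \cite{GZ} applied this method to unquenched flavor. For ABJM theory they used the background of \cite{CR}, where the D6-branes are smeared and the supersymmetry is reduced to $\mathcal N=1$. They reported normal variational equations (NVEs) without Liouvillian solutions and concluded that the backreaction breaks integrability. Three questions were left open. The actual dual of the $\mathcal N=3$ gauge theory has localised branes, and there the loss of integrability was expected but not shown. The numerical evidence for chaos was inconclusive even in the smeared case. Finally, one ansatz gave a non-Liouvillian NVE in the integrable limit $N_f=0$.

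In this work we answer all three. We begin with the exact localised solution \cite{HK,GJ,HLT}. For every $N_f>0$ and every $k\geq0$ we prove that a family of closed strings has transverse homoclinic orbits, and therefore positive topological entropy, on a whole interval of energies. No expansion in $N_f/k$ and no numerical input is used. We also show that the geodesic flow of this background is completely integrable. Its isometries supply only five of the six commuting integrals that are needed, and we construct the sixth, which is cubic in the momenta.

We then turn to the smeared backgrounds and prove chaos for every value $q>1$ of the squashing parameter, which covers both branches of solutions. We trace the puzzle of \cite{GZ} to an equation of motion that is lost at a coordinate singularity. The same omission affects the ansatz from which non-integrability of the smeared background was deduced there, so our argument also repairs that derivation. We do not treat the D3/D7 system, the other example of \cite{GZ}.

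The mechanism behind the chaos is known in dynamical systems. A homoclinic loop to a saddle-center equilibrium produces horseshoes when the NVE along the loop, viewed as a scattering problem, has non-zero reflection. This is due to Lerman \cite{Lerman} and to Mielke, Holmes and O'Reilly \cite{MHO}, with the scattering formulation due to Grotta Ragazzo \cite{GR}; see also \cite{Yagasaki}. Our contribution is to find such loops in the flavored backgrounds and to compute their reflection exactly.

Analytic non-integrability, often accompanied by numerical evidence of chaos, has been found in several other backgrounds with flavor branes \cite{Nunez1,Nunez2,Filippas}. Conditions on the warp factor can also exclude integrability \cite{Wulff,Giataganas}, but they do not establish chaos. Melnikov's method was used in \cite{AKY} to show chaos in a perturbed plane wave. Integrable geodesic flows on certain Eschenburg spaces were constructed in \cite{PS}, for submersion metrics rather than the 3-Sasakian metrics that arise here. We are not aware of earlier results on chaos, or on geodesic integrability for general $N_f/k$, in the localised $\mathcal N=3$ background.

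The paper is organised as follows. Section 2 reduces the string to a mechanical system and states the criterion for chaos. Section 3 treats the localised backgrounds and section 4 the smeared ones. We conclude in section 5. The criterion is proved in appendix A.

\section{String equations of motion for a warped metric}

\subsection{Reduction to particle motion}

Up to a constant factor, all our backgrounds have a string frame metric
\be\label{warped}
\dd s^2=W(y)\left(\dd s^2_{\AdS_4}+g\right),
\ee
where $\AdS_4$ has unit radius and $g$ is a metric on the internal space with coordinates $y$. There is no NS three-form flux. The dilaton and the RR fields do not enter the classical bosonic string equations.

Let $K$ be a Killing vector of $g$ that preserves $W$ and has a $2\pi$-periodic flow. We place the string at the center of global $\AdS_4$ and wind it along $K$,
\be\label{ansatz}
t=t(\tau),\qquad y(\tau,\sigma)=e^{\sigma K}\cdot y(\tau).
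\ee
In conformal gauge the equations of motion are $\nabla_\tau\partial_\tau X=\nabla_\sigma\partial_\sigma X$. By the Killing equation the right-hand side equals $-\frac12\nabla(W|K|^2)$, where norms are taken with $g$. The full set of string equations is therefore generated by
\be
H_0=\frac{|p|^2-\kappa^2}{2W}+\frac12W|K|^2,\qquad \kappa=W\,\frac{\dd t}{\dd\tau}=\text{const},
\ee
and the Virasoro constraints are $H_0=0$ and $p\cdot K=0$. On $H_0=0$ we may multiply the Hamiltonian by $W$. This replaces $\tau$ by the time $u=t/\kappa$ and gives
\be\label{ham}
H=\frac12|p|^2+\frac12W^2|K|^2=\frac{\kappa^2}{2},\qquad p\cdot K=0 .
\ee
Each solution of \eqref{ham} is an exact closed string solution, with energy proportional to $\kappa$. A dot will denote $\dd/\dd u$.

We truncate \eqref{ham} further in only two ways. We restrict to the fixed set of isometries that preserve the potential, and we set conserved momenta to zero. Both operations are automatically consistent.

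\subsection{The NVE and a criterion for chaos}

In each background the truncation will lead to a Lagrangian
\be\label{lag}
\mathcal L=\frac12\Big(A(x)\,\dot x^2+B(x)\,\dot\chi^2-U(x)-V(x)\sin^2\chi\Big).
\ee
The four functions are even and real analytic near $x=0$, with expansions
\be
\begin{aligned}
A&=A_0+O(x^2), & B&=B_0\left(1+B_2x^2+\dots\right),\\
V&=V_0\left(1+V_2x^2+\dots\right),\qquad & U&=V_0U_2x^2+\dots,
\end{aligned}
\ee
and $A_0,B_0,V_0>0$. Since $\mathcal L$ has period $\pi$ in $\chi$, we take $\chi$ modulo $\pi$.

The plane $x=\dot x=0$ is invariant and the motion on it is that of a pendulum. It describes a circular string pulsating on a two-sphere. The string at rest on the equator, $\chi=\pi/2$, is an unstable equilibrium $P$ with $\kappa^2=V_0$. The separatrix
\be\label{sep}
\Gamma:\qquad x=0,\qquad \sin\chi=\tanh T,\qquad T=\Lambda u,\qquad \Lambda^2=V_0/B_0,
\ee
is a homoclinic loop to $P$. Varying $x=0+\eta$ gives
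$A_0\ddot\eta=B_0B_2\dot\chi^2\eta-V_0(U_2+V_2\sin^2\chi)\eta$.
On $\Gamma$ we have $\dot\chi^2=\Lambda^2\sech^2T$, so the NVE is the P\"oschl-Teller equation
\be\label{nve}
\frac{\dd^2\eta}{\dd T^2}+\left(\omega^2+C\sech^2T\right)\eta=0,
\ee
with
\be\label{omC}
\omega^2=\frac{B_0}{A_0}(U_2+V_2),\qquad C=-\frac{B_0}{A_0}(B_2+V_2).
\ee
If $\omega^2>0$, the eigenvalues at $P$ are $\pm\Lambda$ and $\pm i\Lambda\omega$, so $P$ is a saddle-center. Writing $C=\nu(\nu+1)$, the ratio of the reflected to the transmitted amplitude in \eqref{nve} has modulus
\be\label{refl}
r=\frac{|\sin\pi\nu|}{\sinh\pi\omega}.
\ee
For $0<C<2$ we have $0<\nu<1$ and $r\neq0$.

\medskip\noindent\textbf{Criterion.} \emph{Suppose that $\omega^2>0$ and $0<C<2$. Then the following hold.}
\begin{itemize}
\item[(a)] \emph{For every $\kappa^2$ in some interval $(V_0,V_0+\delta_0)$, the energy level contains a hyperbolic periodic orbit $\mathcal O$ with a transverse homoclinic orbit, and a horseshoe containing $\mathcal O$. In particular it has positive topological entropy and infinitely many periodic orbits. For small enough $\delta_0$ the horseshoe lies in any given neighbourhood of $\Gamma\cup P$.}
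\item[(b)] \emph{Every real analytic first integral on a connected neighbourhood of $\Gamma\cup P$ is functionally dependent on $H$.}
\item[(c)] \emph{The horseshoe carries ergodic measures of positive entropy whose Lyapunov exponent is arbitrarily close to that of $\mathcal O$. Measured in the global time $t$, the latter tends to $\lambda_*=B_0^{-1/2}$ as $\kappa^2\to V_0$.}
\end{itemize}
This is a special case of the results of \cite{Lerman,MHO,GR,Yagasaki} together with standard hyperbolic theory. We prove it, and derive \eqref{refl}, in appendix A.

\section{Localised flavors in three dimensions}

\subsection{Dual geometry to the $\mathcal N=3$ flavored ABJM theory}

For $k>0$ the theory with $N_f$ massless flavors is dual to M-theory on $\AdS_4\times M_7$. The Eschenburg space $M_7$ is the unit sphere in the hyperk\"ahler quotient of $\mathbb H^3$ by a $U(1)$ with charges $(N_f,N_f,k)$. The type IIA solution follows by reduction on the baryonic circle \cite{GJ}. We need its metric explicitly.

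Write the three quaternions as $SU(2)_R$ doublets $X_1,X_2,X_3\in\mathbb C^2$ and denote the Pauli matrices by $\vec\gamma$. The signs and the overall scale of the charges do not affect the local geometry, so we take them to be
\be
(e_1,e_2,e_3)=(\eps,\eps,-1),\qquad \eps=N_f/k .
\ee
Then $M_7$ is the $U(1)$ quotient of
\be\label{level}
\mathcal Y=\Big\{\sum_i|X_i|^2=1,\quad \sum_ie_i\,X_i^\dagger\vec\gamma X_i=0\Big\}.
\ee
The internal space in ten dimensions is $\mathcal Y/T^2$, where $T^2$ rotates the phases of the pair $(X_1,X_2)$ and of $X_3$ separately.

Set $(X_1,X_2)=\cos\beta\;Z$, where $Z$ is a $2\times2$ matrix with $\tr Z^\dagger Z=1$. Up to its phase, $Z$ is a point of $\CP$. The group $SU(2)_R$ acts on it from the left and the flavor isometry $SU(2)_F$ from the right. Define $c\in[0,1]$ and a unit vector $\vec n$ by
\be
\tr(Z^\dagger\vec\gamma Z)=c\,\vec n .
\ee
The constraints give $|X_3|=\sin\beta$, $X_3^\dagger\vec\gamma X_3=\sin^2\!\beta\;\vec n$ and $\tan^2\beta=\eps c$. The quotient metric is
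$\dd\beta^2+\cos^2\!\beta\,\dd s^2_{\FS}+\frac14\sin^2\!\beta\,\dd\vec n^{\,2}$,
where $\dd s^2_\FS=\tr\dd Z^\dagger\dd Z-|\tr Z^\dagger\dd Z|^2$. The radius of $M_7$ is twice that of $\AdS_4$, so in the normalisation \eqref{warped}
\be\label{gloc}
g=\frac{4\,\dd s^2_\FS+\eps c\;\dd\vec n^{\,2}}{1+\eps c}+\frac{\eps\,\dd c^2}{c\,(1+\eps c)^2}.
\ee
The warp factor is proportional to the length of the M-theory circle. This circle is generated by $(iX_1,iX_2,0)$, projected orthogonally to the gauge direction $(i\eps X_1,i\eps X_2,-iX_3)$. Hence
\be\label{Wloc}
W^2=\cos^2\!\beta-\frac{\eps^2\cos^4\!\beta}{\eps^2\cos^2\!\beta+\sin^2\!\beta}=\frac{c}{(c+\eps)(1+\eps c)} .
\ee
At $\eps=0$ we recover $\AdS_4\times\CP$. For $\eps>0$ the D6-branes are at $c=0$, where $W$ vanishes. The background is regular and analytic on $c>0$.

\subsection{String solutions and non-integrability}\label{sec:loc}

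We wind the string along the Cartan generator of $SU(2)_F$,
\be\label{K}
e^{\sigma K}\cdot Z=Z\,e^{im\sigma\gamma_3/2},\qquad m=1,2,\dots .
\ee
Complex conjugation of $Z$ preserves $g$ and $W$ and reverses $K$. Its fixed set, the $\RP$ of real matrices, is therefore a consistent truncation. The vector $K$ is normal to this set, so the constraint $p\cdot K=0$ holds identically. We parametrise
\be\label{real}
Z=R(\phi/2)\begin{pmatrix}\cos\frac x2&0\\0&\sin\frac x2\end{pmatrix}R(\chi/2)^T,\qquad
R(\vartheta)=\begin{pmatrix}\cos\vartheta&-\sin\vartheta\\ \sin\vartheta&\cos\vartheta\end{pmatrix}.
\ee
These coordinates are regular for $|x|<\pi/2$, and in particular at $x=0$. From
\[
2ZZ^T=1+\cos x\,(\gamma_3\cos\phi+\gamma_1\sin\phi),\qquad 2Z^TZ=1+\cos x\,(\gamma_3\cos\chi+\gamma_1\sin\chi),
\]
we read off $c=\cos x$, $\dd\vec n^{\,2}=\dd\phi^2$ and $\tr(Z^\dagger Z\gamma_3)=c\cos\chi$. Differentiating \eqref{real} and \eqref{K} gives
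\be\label{FSreal}
\begin{aligned}
4\,\dd s^2_\FS&=\dd x^2+\dd\phi^2+\dd\chi^2-2\sin x\,\dd\phi\,\dd\chi,\\
4|K|^2_\FS&=m^2(1-c^2\cos^2\chi)=m^2(\sin^2x+c^2\sin^2\chi).
\end{aligned}
\ee
The metric \eqref{gloc} restricts to
\be
\frac{c+\eps}{c\,(1+\eps c)^2}\,\dd x^2+\dd\phi^2+\frac{\dd\chi^2-2\sin x\,\dd\phi\,\dd\chi}{1+\eps c}.
\ee
Since $K$ leaves $c$ and $\vec n$ fixed, $|K|^2=4|K|^2_\FS/(1+\eps c)$. The angle $\phi$ is cyclic. We set its momentum to zero, so that $\dot\phi=\dot\chi\sin x/(1+\eps c)$. The remaining system is \eqref{lag} with
\be\label{ABloc}
\begin{aligned}
A&=\frac{c+\eps}{c\,(1+\eps c)^2}, & B&=\frac{c\,(c+\eps)}{(1+\eps c)^2},\\
U&=\frac{m^2\,c\,(1-c^2)}{(c+\eps)(1+\eps c)^2},\qquad & V&=\frac{m^2\,c^3}{(c+\eps)(1+\eps c)^2}.
\end{aligned}
\ee
Expanding with $c=1-x^2/2+\dots$ we find
\be
A_0=B_0=\frac1{1+\eps},\quad V_0=\frac{m^2}{(1+\eps)^3},\quad U_2=1,\quad B_2=-\frac{2-\eps}{2(1+\eps)},\quad V_2=-\frac{2+\eps}{2(1+\eps)} .
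\ee
The NVE \eqref{nve} therefore has
\be\label{resloc}
\omega^2=\frac{N_f}{2(N_f+k)},\qquad C=\frac{2k}{N_f+k}.
\ee
For all $N_f>0$ and $k>0$ we have $\omega^2>0$ and $0<C<2$, so the criterion applies. This is our main result.

\medskip\noindent\emph{In the exact localised background, for all $N_f>0$ and $k>0$ and every winding number $m\geq1$, the strings \eqref{ansatz}, \eqref{K} are non-integrable. They have horseshoes and positive topological entropy for all $\kappa^2$ in an interval just above $m^2/(1+N_f/k)^3$.}

\subsection{Chaotic string motion}

The horseshoes lie close to $x=0$, that is $c=1$, which is the locus farthest from the D6-branes. At fixed $N_f/k$ and large 't~Hooft coupling the curvature along these orbits is small in string units. The chaos is thus not an effect of the singular region of the supergravity solution.

At $N_f=0$ the system \eqref{ABloc} is the integrable Neumann system on a sphere. Accordingly $\omega=0$ and $\nu=1$, and the criterion does not apply. For small $\eps$ we have $\nu\simeq1-2\eps/3$ and $\omega\simeq\sqrt{\eps/2}$, so
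\be
r\simeq\frac{2\sqrt2}{3}\sqrt{\frac{N_f}{k}} .
\ee
As shown in appendix A, $r$ measures the splitting of the stable and unstable manifolds of $\mathcal O$. The splitting therefore turns on as the square root of the number of flavors. The limiting Lyapunov exponent of part (c) is
\be\label{lamloc}
\lambda_*=\sqrt{1+N_f/k}\,.
\ee

\subsection{The D2/D6 background at $k=0$}

At $k=0$ the dual is $\AdS_4\times S^7/\mathbb Z_{N_f}$, the near-horizon limit of the localised D2/D6 system \cite{CH}. The cone is $\mathbb C^2\times\mathbb C^2/\mathbb Z_{N_f}$. Reducing on the Hopf circle of the second factor gives
\be
W=\cos x,\qquad g=4\,\dd x^2+4\sin^2\!x\;\dd\Omega_3^2+\cos^2\!x\,\left(\dd\chi^2+\sin^2\!\chi\,\dd\varphi^2\right),
\ee
with the D6-branes at $x=\pi/2$. We take $K=m(\partial_\varphi+K_H)$, where $K_H$ is the unit Hopf vector field of $S^3$. The potential
\be
W^2|K|^2=m^2\cos^2\!x\,\left(4\sin^2\!x+\cos^2\!x\,\sin^2\!\chi\right)
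\ee
is invariant under the $O(4)$ acting on $S^3$ and under reflections of $\varphi$. We may therefore restrict to a great circle through the poles of $S^2$ and to a fixed diameter of the ball with polar coordinates $(x,\Omega_3)$, letting $x$ take both signs. The vector $K$ is normal to this surface.

We obtain \eqref{lag} with $A_0=4$, $B_0=1$, $B_2=-1$, $U_2=4$ and $V_2=-2$. Hence
\be
\omega^2=\frac12,\qquad C=\frac34 ,
\ee
and the criterion applies. String motion is chaotic at $k=0$ as well.

\subsection{Point-like motion}

A point-like string follows a null geodesic. The warp factor then drops out, and the motion splits into geodesic motion in $\AdS_4$, which is integrable, and geodesic motion for $g$. At $k=0$ the latter is a reduction of free motion on $S^7$. For $k>0$ the isometries of \eqref{gloc} and the energy give five commuting integrals in six dimensions. We now construct a sixth. The idea is that $\mathcal Y$ is an intersection of quadrics, which suggests an analogue of Joachimsthal's classical integral for geodesics on an ellipsoid.

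Geodesics of $g$ are the projections of geodesics of $\mathcal Y$ orthogonal to the $T^2$ orbits. The acceleration of a geodesic is normal to $\mathcal Y$, so
\be\label{geo}
\ddot X_i=e_i\,(\vec\mu\cdot\vec\gamma)X_i-|\dot X|^2X_i,\qquad |\dot X|^2=\sum_i|\dot X_i|^2,
\ee
with a real Lagrange multiplier $\vec\mu$. Define
\be
D=\sum_ie_i^2|X_i|^2,\qquad \vec Q=\sum_ie_i\,\dot X_i^\dagger\vec\gamma\dot X_i,\qquad \vec J=\sum_ie_i^2\,\im\big(X_i^\dagger\vec\gamma\dot X_i\big).
\ee
We use $\gamma_a\gamma_b=\delta_{ab}+i\varepsilon_{abc}\gamma_c$ throughout. The first two derivatives of the vector constraint in \eqref{level} are
\be\label{cons}
\sum_ie_i\re\big(X_i^\dagger\vec\gamma\dot X_i\big)=0,\qquad \vec Q+D\vec\mu=0 .
\ee
From \eqref{geo} and the first of these relations we get
\be
\dot{\vec Q}=\dot D\,\vec\mu+2\,\vec\mu\times\vec J,\qquad
\dot{\vec J}=\vec\mu\times\sum_ie_i^3\,X_i^\dagger\vec\gamma X_i .
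\ee
The second relation in \eqref{cons} then gives $\frac{\dd}{\dd u}(D\vec Q)=-2\,\vec Q\times\vec J$, which is orthogonal to $\vec J$. It also shows that $\vec Q$ is parallel to $\vec\mu$ and hence orthogonal to $\dot{\vec J}$. Therefore
\be\label{F}
F=D\;\vec Q\cdot\vec J
\ee
is conserved. It is cubic in the velocities and invariant under $T^2$, so it defines a Killing tensor of rank three for $g$. It is also invariant under $SU(2)_R\times SU(2)_F$, whose charges are
\be
\vec L_R=\sum_i\im\big(X_i^\dagger\vec\gamma\dot X_i\big),\qquad \vec L_F=\im\sum_{i,j=1}^2X_i^\dagger\dot X_j\;\vec\gamma_{ji}.
\ee
It follows that the six functions
\be\label{six}
|\dot X|^2,\qquad |\vec L_R|^2,\qquad (L_R)_1,\qquad |\vec L_F|^2,\qquad (L_F)_1,\qquad F
\ee
are in involution.

To prove their independence, take the point $X_1=(1+\eps)^{-1/2}(1,0)^T$, $X_2=0$, $X_3=\sqrt\eps\,X_1$. The velocities tangent to $\mathcal Y$ and orthogonal to $T^2$ are
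\be
\dot X_1=\begin{pmatrix}0\\w_2\end{pmatrix},\qquad \dot X_2=\begin{pmatrix}w_1\\w_3\end{pmatrix},\qquad \dot X_3=\sqrt\eps\begin{pmatrix}0\\w_2\end{pmatrix},\qquad w\in\mathbb C^3 .
\ee
Here $D=\eps$, $\vec Q=\eps\,\dot X_2^\dagger\vec\gamma\dot X_2$ and $\vec J=\eps\vec L_R$. We find
\be
\begin{aligned}
\vec L_R&=\sqrt{1+\eps}\;(\im w_2,\,-\re w_2,\,0),\qquad & |\dot X|^2&=|w_1|^2+(1+\eps)|w_2|^2+|w_3|^2,\\
\vec L_F&=(\im w_1,\,\re w_1,\,0)/\sqrt{1+\eps}, & F&=2\eps^3\sqrt{1+\eps}\;\im(w_1w_2\bar w_3).
\end{aligned}
\ee
Near a generic $w$, the first five functions in \eqref{six} determine $w_1$, $w_2$ and $|w_3|$, and $F$ determines the phase of $w_3$. The six functions are thus independent already on this one fibre. By analyticity they are independent on an open dense subset of the phase space over $c>0$.

\medskip\noindent\emph{Geodesic motion in the localised background is Liouville integrable for all $N_f$ and $k$, with integrals polynomial in the momenta.}

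\section{Smeared flavors in three dimensions}

\subsection{The flavor-backreacted background}

The smeared solution \cite{CR} has $W=1$ and
\be\label{gsm}
g=\frac1{b^2}\left(q\,\dd s^2_{S^4}+(E^1)^2+(E^2)^2\right),\qquad b=\frac{2q}{q+1},
\ee
where $E^1,E^2$ span the $S^2$ fibre of the twistor fibration $\CP\to S^4$. The squashing is
\be
q=3+\frac32\hat\eps\pm2\sqrt{1+\hat\eps+\frac9{16}\hat\eps^2},\qquad \hat\eps=\frac{3N_f}{4k}.
\ee
The lower sign gives flavored ABJM theory, with $1<q<5/3$ for $N_f>0$. The upper sign gives $q\geq5$ and starts at the $\mathcal N=1$ theory of \cite{OP}.

At $q=1$ the bracket in \eqref{gsm} equals $4\,\dd s^2_\FS$. Its fibre part is $4|\Theta|^2$, where $\Theta$ is the holomorphic contact form. All choices of $\Theta$ that define a twistor fibration are related by $U(4)$, and we take
\be
\Theta=\sum_{j=1}^2\left(Z_{j1}\,\dd Z_{j2}-Z_{j2}\,\dd Z_{j1}\right).
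\ee
Then
\be\label{gsm2}
g=\frac{4q}{b^2}\left(\dd s^2_\FS-\Big(1-\frac1q\Big)|\Theta|^2\right).
\ee

\subsection{String solutions and chaos}\label{sec:sm}

The metric \eqref{gsm2} is invariant under the right action of $SU(2)$ and under complex conjugation. We can therefore use the same string as in section \ref{sec:loc}. On the real matrices \eqref{real},
\be
\Theta=\frac12(\dd\chi-\sin x\,\dd\phi),\qquad \Theta(K)=-im\,(Z^TZ)_{12}=-\frac{im}2\cos x\sin\chi .
\ee
Together with \eqref{FSreal} this gives
\be
\begin{aligned}
b^2g&=q\left(\dd x^2+\cos^2\!x\,\dd\phi^2\right)+(\dd\chi-\sin x\,\dd\phi)^2,\\
b^2|K|^2&=m^2\left(q\sin^2\!x+\cos^2\!x\,\sin^2\!\chi\right).
\end{aligned}
\ee
This is a symmetric top in a quadratic potential, a special case of Kirchhoff's equations, for which the study of separatrix splitting goes back to \cite{KO}. Setting the momentum of $\phi$ to zero, we obtain \eqref{lag} with
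\be
b^2A=q,\qquad b^2B=\frac{q}{q+\tan^2x},\qquad b^2U=m^2q\sin^2x,\qquad b^2V=m^2\cos^2x .
\ee
Thus $B_0/A_0=1/q$, $B_2=-1/q$, $U_2=q$ and $V_2=-1$, and the NVE has
\be\label{ressm}
\omega^2=1-\frac1q,\qquad C=\frac1q\Big(1+\frac1q\Big),\qquad\text{that is}\qquad \nu=\frac1q .
\ee
The criterion applies exactly when $q>1$.

\medskip\noindent\emph{For every $q>1$, and so for every $N_f>0$ on both branches, strings on the smeared background are non-integrable. They have horseshoes and positive topological entropy for all $\kappa^2$ in an interval just above $m^2/b^2$.}

\medskip
On the ABJM branch $r\simeq\sqrt{3N_f/(8k)}$ at small $N_f$, with the same square-root onset as before. The limiting exponent is $\lambda_*=b$, which increases from $1$ and saturates at $5/4$ as $N_f\to\infty$.

\subsection{The puzzle at $q=1$}

We now explain the behaviour found in \cite{GZ}. In the coordinates used there, with $S=\sin^2\frac\alpha2$,
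\be
\begin{aligned}
\dd s^2_{S^4}&=\dd\alpha^2+S(1-S)\textstyle\sum_i(\omega^i)^2,\\
E^1&=\dd\theta+S\,(\sin\varphi\;\omega^1-\cos\varphi\;\omega^2),\\
E^2&=\sin\theta\,(\dd\varphi-S\omega^3)+S\cos\theta\,(\cos\varphi\;\omega^1+\sin\varphi\;\omega^2),
\end{aligned}
\ee
where the $\omega^i$ are left-invariant forms with Euler angles $(\theta_1,\varphi_1,\psi_1)$. Consider the configurations
\be\label{fam}
\varphi=0,\qquad\psi_1=\frac\pi2,\qquad\varphi_1=m\sigma,\qquad \alpha(\tau),\quad\theta(\tau),\quad\theta_1(\tau).
\ee
For these $\omega^1=m\sin\theta_1\,\dd\sigma$, $\omega^2=\dd\theta_1$ and $\omega^3=m\cos\theta_1\,\dd\sigma$. The Polyakov Lagrangian is proportional to
\be\label{L3}
q\dot\alpha^2+qS(1-S)(\dot\theta_1^2-m^2)+(\dot\theta-S\dot\theta_1)^2-m^2S^2\sin^2(\theta_1-\theta).
\ee
Any string solution of the form \eqref{fam} must extremise this action. Since \eqref{L3} is invariant under a common shift of $\theta$ and $\theta_1$, such a solution has
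\be\label{Pi}
(1-S)\left(\dot\theta+(q-1)S\,\dot\theta_1\right)=\text{const}.
\ee
The two ans\"atze of \cite{GZ} that gave non-Liouvillian NVEs are slices of \eqref{fam}.

\medskip\noindent\textbf{Case I: the slice $\theta_1=0$.} Here only $\psi_1+\varphi_1$ matters. Up to a shift of $\sigma$ this is the ansatz of section 4.3.3 of \cite{GZ}, which produced the puzzle. The equation for $\theta$ retained there is
\be
\ddot\theta+m^2S^2\sin\theta\cos\theta=0 .
\ee
However, \eqref{Pi} also requires $(1-S)\dot\theta$ to be constant, and this is an independent condition. Indeed, start with $\dot\theta=0$, $\sin2\theta\neq0$ and $0<\alpha<\pi$. The first equation gives $\ddot\theta\neq0$ and the second gives $\ddot\theta=0$. The same contradiction arises after linearising about $\theta=0$ or $\theta=\pi/2$.

The ansatz is therefore inconsistent for every $q$. The condition is easily missed because the Euler angles degenerate at $\theta_1=0$, where their variations span only two of the three directions of $S^3$. This confirms the suspicion expressed in \cite{GZ} and shows that the problem is not confined to $q=1$.

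\medskip\noindent\textbf{Case II: the slice $\theta=0$.} Here the value of $\varphi$ is immaterial, and we obtain the ansatz of section 4.3.1 of \cite{GZ}. The equation for $\theta_1$ retained there is
\be
\frac{\dd}{\dd\tau}\Big[\big(S^2+qS(1-S)\big)\dot\theta_1\Big]+m^2S^2\sin\theta_1\cos\theta_1=0 .
\ee
Now \eqref{Pi} requires $(q-1)S(1-S)\dot\theta_1$ to be constant. This is empty at $q=1$, in agreement with the integrable NVEs found in that limit. For $q\neq1$ the argument of Case I shows that it is an independent condition, also at the linearised level. The non-Liouvillian NVEs of this ansatz therefore do not describe string fluctuations. The conclusion drawn from them is nevertheless correct, by section \ref{sec:sm}.

\section{Conclusions and Outlook}

We have shown that any non-zero amount of unquenched flavor makes classical strings in the dual of ABJM theory chaotic, whether the D6-branes are localised or smeared. In each case the proof reduces to the two numbers $\omega^2$ and $C$ of a P\"oschl-Teller problem:
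\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|ccc}
background & $\omega^2$ & $C$ & $\lambda_*$\\\hline
localised, $k>0$ & $N_f/(2N_f+2k)$ & $2k/(N_f+k)$ & $\sqrt{1+N_f/k}$\\
localised, $k=0$ & $1/2$ & $3/4$ & $1$\\
smeared, $q>1$ & $1-1/q$ & $(q+1)/q^2$ & $2q/(q+1)$
\end{tabular}
\end{center}
The localised result confirms the expectation of \cite{GZ} in the exact dual of the $\mathcal N=3$ gauge theory. Since its geodesic flow is integrable, the chaos cannot be seen with massless point-like probes.

The exponent $\lambda_*$ saturates with the number of flavors in the smeared background, which recalls the saturation observed numerically for D3/D7 in \cite{GZ}. For the corresponding string in the localised background it grows without bound. We stress that $\lambda_*$ refers to particular chaotic orbits and not to typical initial data. Our argument does not estimate the width $\delta_0$ of the energy interval, and it does not show that the chaotic orbits fill a set of positive phase space volume.

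Several extensions are open. The conservation of \eqref{F} did not use $e_1=e_2$, so this integral exists on every 3-Sasakian Eschenburg space, and it would be interesting to find its counterpart in the spectrum of the dual theories. A proof of chaos for the exact localised D3/D7 geometry would need a different approach, as that background has no $\AdS$ factor. Open strings ending on the flavor branes also remain to be studied, for which the methods of \cite{CTZ} may be useful.

\appendix

\section{Proof of the criterion}

The argument follows \cite{Lerman,MHO,GR}.

\subsection{The scattering problem}

With $z=\frac12(1+\tanh T)$ and $\eta=e^{i\omega T}f(z)$, equation \eqref{nve} becomes
\be
z(1-z)f''+(1+i\omega-2z)f'+\nu(\nu+1)f=0 .
\ee
The solution that behaves as $e^{i\omega T}$ for $T\to-\infty$ is $\eta_0=e^{i\omega T}\,{}_2F_1(-\nu,\nu+1;1+i\omega;z)$. By the connection formula at $z=1$, it behaves as $a_+e^{i\omega T}+a_-e^{-i\omega T}$ for $T\to+\infty$, where
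\be
a_-=\frac{\Gamma(1+i\omega)\,\Gamma(-i\omega)}{\Gamma(-\nu)\,\Gamma(1+\nu)},\qquad |a_-|=\frac{|\sin\pi\nu|}{\sinh\pi\omega}=r .
\ee
Conservation of the Wronskian gives $|a_+|^2=1+r^2$.

Every real solution is $\re(w\eta_0)$ for some $w\in\mathbb C$. Its amplitude of oscillation is $|w|$ at $T=-\infty$ and $|wa_++\bar w\bar a_-|$ at $T=+\infty$. The ratio of final to initial amplitude therefore has the extreme values
\be\label{sv}
s_\pm=\sqrt{1+r^2}\pm r .
\ee
Under our assumptions $r\neq0$, so $s_-<1<s_+$.

\subsection{Transverse homoclinic orbits}

We use the theorem of Moser and R\"ussmann \cite{Moser58,Russmann}. Near a saddle-center of a real analytic Hamiltonian with two degrees of freedom there are real analytic canonical coordinates $(\xi,\zeta,y_1,y_2)$ in which
\be
H-H(P)=h(\xi\zeta,I)=\Lambda\,\xi\zeta+\Omega I+\dots,\qquad I=\tfrac12|y|^2 .
\ee
Here $\Omega=\Lambda\omega$, and it is positive because $H$ is positive definite on the center eigenspace, which is the $(x,p_x)$ plane. In this chart $\xi\zeta$ and $I$ are conserved, $\xi$ grows and $\zeta$ decays at the rate $\partial_1h$, and $y$ rotates at the rate $\partial_2h$.

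Consider the level $H=H(P)+\delta$ with $\delta>0$ small. Define $R_\delta>0$ by $h(0,R_\delta^2/2)=\delta$, so that $R_\delta\simeq\sqrt{2\delta/\Omega}$. The circle $\xi=\zeta=0$, $|y|=R_\delta$ is a hyperbolic periodic orbit $\mathcal O$. Its local unstable and stable manifolds are $\{\zeta=0,\,|y|=R_\delta\}$ and $\{\xi=0,\,|y|=R_\delta\}$.

The loop $\Gamma$ leaves $P$ along the $\xi$-axis and returns along the $\zeta$-axis. Choose sections $\Sigma^u=\{\xi=\xi_0\}$ and $\Sigma^s=\{\zeta=\zeta_0\}$ across these two pieces of $\Gamma$. Within each energy level, $y$ is a coordinate on both sections. The flow along $\Gamma$ defines a map $G_\delta(y)$ from $\Sigma^u$ to $\Sigma^s$, analytic in $(\delta,y)$, with $G_0(0)=0$. Let $M=DG_0(0)$.

We claim that the singular values of $M$ are $s_\pm$. Let $v$ be a solution of the variational equation along $\Gamma$ with only $(x,p_x)$ components, so that it is given by a real solution $\eta$ of \eqref{nve}. It is tangent to the energy level, because $H$ is even in $(x,p_x)$. On the two pieces of $\Gamma$ in the chart we have $y=0$. Hence $\dd y$ annihilates the flow direction there, and $M$ maps the value of $\dd y(v)$ at $\Sigma^u$ to its value at $\Sigma^s$. For the same reason $\dd y(v)$ only rotates along these pieces, so its length is constant before $\Sigma^u$ and after $\Sigma^s$.

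We evaluate the two constants at $T\to\mp\infty$, where $v$ stays bounded and $\Gamma$ tends to $P$. On the center eigenspace at $P$, the quadratic part of $H$ can be written in the two ways
\be
\tfrac12\Omega\,|\dd y(v)|^2=\tfrac12A_0\left(\dot\eta^2+\Omega^2\eta^2\right).
\ee
The two constants are therefore the initial and final amplitudes of $\eta$, multiplied by the same factor. The claim follows from \eqref{sv}.

The unstable manifold of $\mathcal O$ meets $\Sigma^u$ in the circle $|y|=R_\delta$, and the stable manifold meets $\Sigma^s$ in a circle of the same radius. On bounded sets of $y$,
\be
R_\delta^{-1}\,G_\delta(R_\delta\,y)=My+O(\sqrt\delta)
\ee
in the $C^1$ norm. The map $M$ sends the unit circle to an ellipse with semi-axes $s_-<1<s_+$, which crosses the unit circle transversally at four points. These crossings persist for all small $\delta>0$. They are transverse homoclinic orbits to $\mathcal O$, and they approach $\Gamma\cup P$ as $\delta\to0$.

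\subsection{Horseshoes, integrals and exponents}

By the Smale-Birkhoff theorem \cite{Moser73,KH}, any neighbourhood of $\mathcal O$ and of a transverse homoclinic orbit contains a compact hyperbolic set on which an iterate of the return map is conjugate to the full shift on two symbols. The orbit $\mathcal O$ corresponds to a constant sequence. This proves (a).

For (b), let $\Phi$ be an analytic integral and fix a small $\delta>0$. Then $\Phi$ is constant on the unstable manifold of $\mathcal O$. By the inclination lemma \cite{KH}, in a section through $\mathcal O$ infinitely many distinct arcs of this manifold accumulate on the local unstable curve. A short analytic segment transverse to that curve meets these arcs at infinitely many points, so $\Phi$ is constant along it. Such segments fill an open set, and hence $\dd\Phi\wedge\dd H=0$ on an open subset of the energy level. This holds for an interval of $\delta$. The analytic form $\dd\Phi\wedge\dd H$ thus vanishes on a set of positive measure, and so vanishes identically.

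For (c), give the two symbols the probabilities $1-p$ and $p$. These Bernoulli measures are ergodic, have positive entropy, and converge weakly to the measure on $\mathcal O$ as $p\to0$. The Lyapunov exponent of the flow is the ratio of the averages of two continuous functions, the logarithm of the unstable expansion and the return time. It therefore converges to the exponent of $\mathcal O$. In the time $t=\kappa u$ that exponent is $\partial_1h(0,R_\delta^2/2)/\kappa$, which tends to $\Lambda/\sqrt{V_0}=B_0^{-1/2}$ as $\delta\to0$.

Finally, in the target space $\chi$ has period $2\pi$ rather than $\pi$. Passing to this double cover changes neither the entropy nor the exponents. If $\Phi$ is an analytic integral on the cover and $\Phi^*$ is its translate by $\pi$, then $\Phi+\Phi^*$ and $\Phi\Phi^*$ are dependent on $H$ by (b), and hence so is $\Phi$.

\end{document}
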